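\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cEt}{\cE^\circlearrowleft}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}[1]{\left\langle {#1} \right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
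\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{A short proof of Okounkov's formula for
intersection numbers on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We deduce Okounkov's integral formula for the $n$-point functions of
$\psi$-class intersection numbers from Kontsevich's sum over ribbon
graphs by Gaussian integration and integration by parts. The two sides
of the formula are shown to solve the same differential equation with
the same initial value. On the geometric side, the equation comes from
squaring the matrix Airy integral, which makes half of the integration
variables Gaussian. Witten's KdV equation is obtained along the way.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\subsubsection{}

In \cite{O}, Okounkov summed the intersection numbers of $\psi$-classes
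with $n$ marked points over all genera. His answer is a finite
combination of Gaussian integrals over orthants. This paper contains a
short proof of that formula. It has the same geometric starting point
as the original, but involves neither matrices of growing size nor the
asymptotic enumeration of maps.

\subsubsection{}

For $2g-2+n>0$, denote by $\psi_1,\dots,\psi_n$ the cotangent line
classes on the moduli space $\Mgn$ of stable curves, and put
$$
\cF_g(x_1,\dots,x_n)=\sum_{\sum d_i=3g-3+n}
\E{\tau_{d_1}\cdots\tau_{d_n}}\prod x_i^{d_i}\,,\quad
\E{\tau_{d_1}\cdots\tau_{d_n}}=\int_{\Mgn}\prod\psi_i^{d_i}\,.
$$
The two unstable cases are given the same values as in \cite{O}:
$$
\cF_0(x_1)=\frac1{x_1^2}\,,\qquad \cF_0(x_1,x_2)=\frac1{x_1+x_2}\,.
$$

\begin{definition}
The \emph{$n$-point function} is $\cF=\sum_{g\ge0}\cF_g(x_1,\dots,x_n)$.
\end{definition}

\subsubsection{}

The proof in \cite{O} starts from Kontsevich's identity \cite{K}
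between intersection numbers and trivalent ribbon graphs. It then
relies on two asymptotic theorems from \cite{rp}. One relates ribbon
graphs to the number of maps with large faces. The other relates these
numbers, through the spectral edge of large Hermitian matrices, to
determinants of the Airy kernel. A Laplace transform of products of
Airy functions completes the argument.

A second proof passes through double ramification cycles. It combines
the integrals computed in \cite{BSSZ}, Buryak's formula for $\cF$
\cite{B}, and the identification of Buryak's formula with Okounkov's by
Alexandrov, Hern\'andez Iglesias, and Shadrin \cite{AHS}. Related
formulas arise from the replica method \cite{BH} and from topological
recursion \cite{ABDKS,H}.

\subsubsection{}

We insert a parameter $t$ in both sides of the formula and show that
both satisfy the recursion \eqref{rec}, a form of the KdV equation.
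For the intersection numbers, this comes down to three Gaussian moments
of degree at most four. For the integrals, it is an integration by
parts. The leading terms as $t\to0$ are then compared by inspection.

Apart from Wick's formula and standard calculus, the only result that
we quote is Kontsevich's identity \eqref{kon}. In particular, we do not
assume the Witten--Kontsevich theorem, and we need neither the
Harish-Chandra integral nor the theory of $\tau$-functions.

\subsubsection{}

Several of the intermediate statements are known. Liu and Xu \cite{LX}
derived the recursion for $\cF_g$ from the Witten--Kontsevich theorem.
Yang \cite{Y} recently derived it from the map asymptotics of \cite{rp}
and the Toda lattice.

That the matrix Airy integral solves KdV is Kontsevich's theorem
\cite{K}. Our proof of this in Section \ref{sdouble} is a matrix version
of the classical substitution which writes a product of two Airy
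functions as one integral, cf.\ \cite{R}. We have not seen it used for
this purpose. The quartic moments that occur there are simple cases of
the averages studied in \cite{DIZ}.

Section \ref{sG} follows the familiar method of solving KdV by Fredholm
determinants \cite{PS}, with a resolvent calculus like that of
\cite{TW}. For determinants built from the Airy kernel, the resulting
equation appears in \cite{QR,CCR,CGRT}. We give the computation in full.

\subsection{Formula for the $n$-point function}

\subsubsection{The function $\cE$}

For $\xi,t>0$, consider the kernel
\begin{equation}\label{U}
U_\xi(a,b)=\frac1{\sqrt{4\pi t\xi}}\,
\exp\left(\frac{t\xi^3}{12}-\frac{(a-b)^2}{4t\xi}-\frac{a+b}2\,\xi\right)\,.
\end{equation}
For $x\in\R_{>0}^n$, put
\begin{equation}\label{defE}
\cE(x;t)=\int_{\R_{\ge0}^n}
U_{x_1}(s_1,s_2)\,U_{x_2}(s_2,s_3)\cdots U_{x_n}(s_n,s_1)\,ds\,.
\end{equation}
At $t=1$ this is the function $\cE$ of \cite{O}.

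\subsubsection{Main result}

Write $|x|=\sum x_i$, and $x_I=(x_i)_{i\in I}$ for
$I\subset\{1,\dots,n\}$. Let $\cEt(x;t)$ be the sum of $\cE$ over the
$(n-1)!$ cyclic orderings of $x_1,\dots,x_n$. Let $\Pi_n$ be the set of
set partitions of $\{1,\dots,n\}$. If $\al\in\Pi_n$ has blocks
$I_1,\dots,I_\ell$, we write $\ell(\al)=\ell$ and
$x_\al=(|x_{I_1}|,\dots,|x_{I_\ell}|)$. Define
\begin{equation}\label{defG}
\cG(x;t)=\sum_{\al\in\Pi_n}(-1)^{\ell(\al)+1}\,\cEt(x_\al;t)\,.
\end{equation}

\begin{theorem}[Okounkov]\label{t1}
For all $n\ge1$ and $x\in\R_{>0}^n$, the series $\cF(x)$ converges and
\begin{equation}\label{main}
\cF(x_1,\dots,x_n)=\frac{(2\pi)^{n/2}}{\prod x_i^{1/2}}\,
\cG\left(\frac{x}{2^{1/3}};1\right)\,.
\end{equation}
\end{theorem}

\section{Proof of the $n$-point function formula}

\subsection{}

We absorb the constants of \eqref{main} into the formal series
$$
\Phi(x;t)=\sum_{g\ge0}t^{g-1+n/2}\,\Phi_g(x)\,,\qquad
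\Phi_g(x)=2^{g-1}\,\cF_g(x)\prod\sqrt{x_i/\pi}\,.
$$
By homogeneity, $\Phi_g(x/2^{1/3})=\cF_g(x)\prod\sqrt{x_i/2\pi}$. So
Theorem \ref{t1} will follow once we show that $\Phi(x;t)$ converges
to $\cG(x;t)$ for all $t>0$.

Each of $\Phi$ and $\cG$ will be encoded in a solution $f(r,t)$ of the
cylindrical KdV equation
\begin{equation}\label{kdv}
f_{rt}+\frac1{2t}\,f_r+\frac1{12}\,f_{rrrr}+\frac12\,f_{rr}^2=0\,.
\end{equation}
In both cases $\pa_r$ will act as multiplication by $-|x|$. This turns
\eqref{kdv} into the following recursion for a sequence of symmetric
functions $Q(x_1,\dots,x_n;t)$, $n\ge1$:
\begin{equation}\label{rec}
|x|\left(\pa_t+\frac1{2t}-\frac{|x|^3}{12}\right)Q(x;t)=
\frac12\sum_{I,J}|x_I|^2\,|x_J|^2\,Q(x_I;t)\,Q(x_J;t)\,.
\end{equation}
The sum runs over ordered pairs of nonempty sets with
$I\sqcup J=\{1,\dots,n\}$.

\begin{lemma}\label{uniq}
A formal solution $Q=\sum_{k\ge0}Q_k(x)\,t^{(k-1)/2}$ of \eqref{rec} is
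determined by its leading coefficients $Q_0(x_1,\dots,x_n)$, $n\ge1$.
\end{lemma}

\begin{proof}
The coefficient of $t^{(k-3)/2}$ in \eqref{rec} expresses
$\frac k2|x|\,Q_k$ in terms of $Q_0,\dots,Q_{k-1}$.
\end{proof}

\subsection{}

Fix $N$ and let $\cH$ be the space of Hermitian $N\times N$ matrices.
For positive definite $\Lambda\in\cH$, let $\E{\,\cdot\,}_\Lambda$ be the
normalized average over $\cH$ with weight $e^{-\tr\Lambda H^2}$. If
$\Lambda=\diag(\la_1,\dots,\la_N)$, this weight has total mass
$\mathrm{const}\cdot\prod_{j,k}(\la_j+\la_k)^{-1/2}$, and
\begin{equation}\label{cov}
\E{H_{jk}H_{lm}}_\Lambda=\frac{\delta_{jm}\,\delta_{kl}}{\la_j+\la_k}\,.
\end{equation}

Fix a diagonal matrix $Y>0$. The matrix Airy integral is
$$
Z(r,t)=\int_\cH e^{S(C+\ii H)}\,dH\,,\qquad
S(X)=\tr\left(\frac t3\,X^3-(Y+r)X\right)\,,
$$
where $t>0$, $r$ is real, and $C\in\cH$ is positive definite. The
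integrand has modulus $\mathrm{const}\cdot e^{-t\tr CH^2}$, which
justifies differentiation under the integral sign. The value of $Z$
does not depend on $C$: a derivative of the integrand in $C$ is $-\ii$
times the same derivative in $H$, and so integrates to zero.

For $r$ near $0$, take $\Lambda=(Y+r)^{1/2}$ and $C=t^{-1/2}\Lambda$,
and replace $H$ by $t^{-1/4}H$. For $f=\log Z$ this gives
\begin{equation}\label{logZ}
f=c(t)-\frac2{3\sqrt t}\sum_j\la_j^3-\frac12\sum_{j,k}\log(\la_j+\la_k)
+\log\E{e^{-\frac{\ii}3\,t^{1/4}\tr H^3}}_\Lambda\,,
\end{equation}
with $c(t)$ independent of $r$. The average in \eqref{logZ} is a smooth
function of $(r,t^{1/4})$ near $(0,0)$ and equals $1$ at $t=0$. Hence
$f$ is well defined for small $r$ and $t$. By Taylor's formula, it has
an asymptotic expansion as $t\to+0$ which may be differentiated term by
term in $r$ and $t$.

\subsection{}\label{sdouble}

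\begin{proposition}\label{pZ}
The function $f=\log Z$ satisfies \eqref{kdv}.
\end{proposition}

\begin{proof}
Take $C=1$ and write $Z^2$ as an integral over pairs $X=1+\ii H$,
$X'=1+\ii H'$. Substitute
$$
X=A+\ii B\,,\quad X'=A-\ii B\,,\qquad A\in1+\ii\cH\,,\quad B\in\cH\,.
$$
The terms cubic in $B$ cancel:
\begin{equation}\label{double}
S(X)+S(X')=2S(A)-2t\tr AB^2\,.
\end{equation}
Let $\bE$ denote integration against $Z^{-2}e^{S(X)+S(X')}\,dH\,dH'$.
Then $f_r=-\bE\tr A$, and
$$
e^{f(r+\rho,t+\theta)+f(r-\rho,t-\theta)-2f(r,t)}=
\bE\exp\Big(-2\ii\rho\tr B+2\ii\theta\tr\big(A^2B-\tfrac13B^3\big)\Big)\,.
$$
The Taylor coefficients of $\rho\theta$ and $\rho^4$ on the left are
$2f_{rt}$ and $\frac1{12}f_{rrrr}+\frac12f_{rr}^2$. Therefore the
left-hand side of \eqref{kdv} equals $\bE P$, where
$$
P=\Big[2\tr B\,\tr A^2B-\frac{\tr A}{2t}\Big]+
\frac23\,\Big[(\tr B)^4-\tr B\,\tr B^3\Big]\,.
$$
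By \eqref{double}, it suffices to show that
$$
\int_\cH P\,e^{-2t\tr AB^2}\,dB=0
$$
for every $A\in 1+\ii\cH$. This integral is holomorphic in $A$ on the
convex domain $A+A^*>0$, so it is enough to treat positive definite
$A\in\cH$. By unitary invariance, we may take
$2tA=\diag(m_1,\dots,m_N)$. Then \eqref{cov} and Wick's formula give
\begin{align*}
\E{2\tr B\,\tr A^2B}_{2tA}&=\sum_j\frac{A_{jj}^2}{m_j}=\frac{\tr A}{2t}\,,\\
\E{\tr B\,\tr B^3}_{2tA}&=\sum_{j,k}\frac3{2m_j(m_j+m_k)}
=\sum_{j,k}\frac3{4m_jm_k}=\E{(\tr B)^4}_{2tA}\,,
\end{align*}
where we symmetrized in $j$ and $k$ in the second line. Thus both
brackets in $P$ have average zero.
\end{proof}

\subsection{}

We now bring in the geometry. Let $\Gamma^3_{g,n}$ be the set of
connected trivalent ribbon graphs of genus $g$ with $n$ numbered faces.
Denote by $e'$ and $e''$ the faces on the two sides of an edge $e$, and
set
$$
W_g(z_1,\dots,z_n)=\sum_{\Gamma\in\Gamma^3_{g,n}}\frac1{|\Aut\Gamma|}
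\prod_{e}\frac1{z_{e'}+z_{e''}}\,.
$$
Kontsevich's identity (\cite{K}, see also \cite{OP}) states that, for
$2g-2+n>0$,
\begin{equation}\label{kon}
W_g(z)=2^{2-2g-n}\sum_{\sum d_i=3g-3+n}\E{\tau_{d_1}\cdots\tau_{d_n}}
\prod\frac{(2d_i-1)!!}{z_i^{2d_i+1}}\,.
\end{equation}
Since $\int_0^\infty(2\xi)^d\,e^{-z^2\xi}\,d\xi/\sqrt{\pi\xi}
=(2d-1)!!\,z^{-2d-1}$ for $z>0$, it can be written as
\begin{equation}\label{kon2}
W_g(z)=\int_{\R_{>0}^n}\Phi_g(x)\prod e^{-z_i^2x_i}\,\frac{dx_i}{x_i}\,.
\end{equation}
A graph in $\Gamma^3_{g,n}$ has $2(2g-2+n)$ vertices. So Wick's formula
in its usual graphical form \cite{BIZ,K}, with the covariance
\eqref{cov}, expands the last term of \eqref{logZ} as
\begin{equation}\label{wick}
\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{(-1)^n\,t^{g-1+n/2}}{n!}
\sum_{j_1,\dots,j_n=1}^NW_g(\la_{j_1},\dots,\la_{j_n})\,.
\end{equation}

For a sequence $Q$ of symmetric functions, define
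$$
\cT Q=\sum_{n\ge1}\frac{(-1)^n}{n!}\int_{\R_{>0}^n}Q(x;t)
\prod_{i=1}^n\tr e^{-x_i(Y+r)}\,\frac{dx_i}{x_i}\,.
$$
We apply $\cT$ only to Laurent series in $\sqrt t$ each of whose
coefficients vanishes for large $n$ and is a polynomial in $x$ times
$\prod\sqrt{x_i}$. All the integrals then converge. The series
$|x|^2\Phi$ is of this kind, unstable terms included, and
\begin{equation}\label{frr}
f_{rr}\sim\cT\big(|x|^2\Phi\big)\,,\qquad t\to+0\,.
\end{equation}
Indeed, for the stable terms this is \eqref{kon2} and \eqref{wick}
differentiated twice in $r$. The two unstable terms on the right of
\eqref{frr} are
$$
-\frac1{2\sqrt t}\sum_j\frac1{\la_j}\qquad\text{and}\qquad
\frac14\sum_{j,k}\frac1{\la_j^3\la_k}\,.
$$
Since $\pa_r\la_j=1/(2\la_j)$, these are the second derivatives of the
second and third terms of \eqref{logZ}.

\begin{proposition}\label{pPhi}
The series $\Phi$ satisfies \eqref{rec}.
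\end{proposition}

\begin{proof}
It is immediate from the definition of $\cT$ that
$$
\pa_r\cT Q=-\cT\big(|x|Q\big)\,,\qquad
(\cT Q)^2=\cT\Big(\sum_{I,J}Q(x_I;t)\,Q(x_J;t)\Big)\,.
$$
Differentiate \eqref{kdv} once in $r$ and insert \eqref{frr}. We get
$\cT R=0$ for all $N$ and $Y$, where $R$ is $|x|$ times the difference
of the two sides of \eqref{rec} for $Q=\Phi$.

Set $r=0$, and let $Y$ have entries $y_1,\dots,y_n>0$ repeated
$N_1,\dots,N_n$ times. The coefficient of any power of $t$ in $\cT R$ is
a polynomial in the $N_i$. It vanishes at all positive integers, hence
identically. Extracting the monomial $N_1\cdots N_n$, we find that the
Laplace transform of each coefficient of $R(x_1,\dots,x_n;t)/\prod x_i$
vanishes at every $y\in\R_{>0}^n$. So $R=0$.
\end{proof}

\subsection{}\label{sG}

We turn to the other side of the formula. From \eqref{U}, we have
\begin{equation}\label{lin}
\pa_tU_\xi=-\tfrac13\big(\pa_a^3+\pa_b^3\big)U_\xi\,,\qquad
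DU_\xi=0\,,\quad\text{where}\quad D=\pa_a^2-\pa_b^2-\frac{a-b}t\,.
\end{equation}
To check this, note that $\pa_a+\pa_b$ multiplies $U_\xi$ by $-\xi$,
that $\pa_a-\pa_b$ multiplies it by $(b-a)/(t\xi)$, and that
$\pa_tU_\xi=\big(\frac1{12}\xi^3+\frac14\xi(\pa_a-\pa_b)^2\big)U_\xi$ by
the heat equation.

Fix $x\in\R_{>0}^n$. Let $\e_1,\dots,\e_n$ be commuting variables with
$\e_i^2=0$, and let $\e_I=\prod_{i\in I}\e_i$. We multiply kernels and
take their traces by integrating over $[r,\infty)$. Put
$$
K=\sum_{I\ne\emptyset}\e_I\,U_{|x_I|}\,,\qquad
L=\sum_{m\ge1}(-1)^{m+1}K^m\,,\qquad
h=\sum_{m\ge1}\frac{(-1)^{m+1}}m\Tr K^m\,.
$$
These sums are finite. The kernels are symmetric and, together with all
their derivatives, decay exponentially in $a+b$.

The terms of $\Tr K^m$ correspond to sequences of $m$ disjoint nonempty
sets, and the factor $1/m$ identifies the sequences which differ by a
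rotation. Shifting all integration variables by $r$ and comparing with
\eqref{defG}, we get
\begin{equation}\label{hG}
h=\sum_{I\ne\emptyset}\e_I\,e^{-r|x_I|}\,\cG(x_I;t)\,.
\end{equation}

\begin{lemma}\label{rules}
Let $L_{jk}=L_{kj}$ be the value of $\pa_a^j\pa_b^kL(a,b)$ at $a=b=r$.
Then
\begin{gather}
h_r=-L_{00}\,,\qquad
\pa_rL_{jk}=L_{j+1,k}+L_{j,k+1}+L_{j0}L_{0k}\,,\label{r1}\\
3h_t=2L_{20}-L_{11}\,,\label{r2}\\
L_{30}-L_{21}-L_{00}L_{11}+L_{10}^2=L_{00}/t\,.\label{r3}
\end{gather}
\end{lemma}

\begin{proof}
Differentiation in the lower limits of integration gives
$h_r=-L(r,r)$ and $\pa_rL(a,b)=L(a,r)\,L(r,b)$. This proves \eqref{r1}.

By \eqref{lin} and the cyclicity of the trace,
$3h_t=-\Tr\big((\pa_a^3+\pa_b^3)L\big)$. Now
$\pa_a^3+\pa_b^3=(\pa_a+\pa_b)(\pa_a^2-\pa_a\pa_b+\pa_b^2)$, and
$\pa_a+\pa_b$ is the derivative along the diagonal. So the trace reduces
to its boundary term, which is \eqref{r2}.

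For two kernels $M$ and $M'$, integration by parts gives
$$
D(MM')=(DM)M'+M(DM')+
\Big[M(a,s)\,\pa_sM'(s,b)-\pa_sM(a,s)\,M'(s,b)\Big]_{s=r}\,.
$$
As $DK=0$, induction shows that $D(K^m)$ is the sum of these boundary
terms over $(M,M')=(K^j,K^{m-j})$, $0<j<m$. Therefore
$$
DL(a,b)=\Big[\pa_sL(a,s)\,L(s,b)-L(a,s)\,\pa_sL(s,b)\Big]_{s=r}\,.
$$
Applying $\pa_a$ and setting $a=b=r$ gives \eqref{r3}.
\end{proof}

\begin{proposition}\label{pG}
The functions $\cG$ satisfy \eqref{rec}.
\end{proposition}

\begin{proof}
Write $p=L_{00}$ and $q=L_{10}$. By \eqref{r1},
$$
h_r=-p\,,\qquad h_{rr}=-(2q+p^2)\,,\qquad
h_{rrr}=-2\,(L_{20}+L_{11}+3pq+p^3)\,.
$$
Together with \eqref{r2}, this gives
$$
2h_t+\tfrac16h_{rrr}=L_{20}-L_{11}-pq-\tfrac13p^3\,.
$$
Differentiate once more by \eqref{r1}, and then use \eqref{r3}:
$$
2h_{rt}+\tfrac16h_{rrrr}=
\big(L_{30}-L_{21}-pL_{11}+q^2\big)-(2q+p^2)^2=-\frac{h_r}t-h_{rr}^2\,.
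$$
Thus $h$ solves \eqref{kdv}. By \eqref{hG}, the coefficient of
$\e_1\cdots\e_n$ in this equation at $r=0$ is \eqref{rec}.
\end{proof}

\subsection{}\label{sinit}

Finally, we compare the leading coefficients. In \eqref{defE},
substitute $s_i=s+\sqrt t\,b_i$ with $b_1=b_{n+1}=0$, and integrate over
$s\ge-\sqrt t\,\min b_i$. The result is
$$
\sqrt t\,\cE(x;t)=\frac{e^{t\sum x_i^3/12}}{|x|}
\int_{\R^{n-1}}e^{-\sqrt t\,\omega(b)}
\prod_{i=1}^n\frac{e^{-(b_i-b_{i+1})^2/4x_i}}{\sqrt{4\pi x_i}}\;
db_2\cdots db_n\,,
$$
where $\omega(b)=\frac12\sum x_i(b_i+b_{i+1})-|x|\min b_i$. Since
$\omega$ grows at most linearly, this is an entire function of
$\sqrt t$. At $t=0$ the integral is a convolution of heat kernels and
equals $(4\pi|x|)^{-1/2}$.

It follows that $\sqrt t\,\cG(x;t)$ is entire in $\sqrt t$. Because
$|x_\al|=|x|$ for all $\al$, its value at $t=0$ is
\begin{equation}\label{init}
\frac1{2\sqrt\pi\,|x|^{3/2}}
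\sum_{\al\in\Pi_n}(-1)^{\ell(\al)+1}\,(\ell(\al)-1)!=
\frac{\delta_{n,1}}{2\sqrt\pi\,|x|^{3/2}}\,,
\end{equation}
the sum being the coefficient of $z^n/n!$ in $\log(1+(e^z-1))=z$.

The only term of $\Phi$ of order $t^{-1/2}$ has $(g,n)=(0,1)$, and
$\Phi_0(x_1)=1/(2\sqrt\pi\,x_1^{3/2})$ agrees with \eqref{init}. By
Lemma \ref{uniq} and Propositions \ref{pPhi} and \ref{pG}, the series
$\sqrt t\,\Phi$ is the Taylor series of the entire function
$\sqrt t\,\cG$. Hence $\Phi(x;t)$ converges to $\cG(x;t)$ for all $t>0$,
and Theorem \ref{t1} is proved.\qed

\subsection{Examples and remarks}

\subsubsection{}

For $n=1$, the right-hand side of \eqref{rec} is zero, and \eqref{init}
gives
$$
\cG(x_1;t)=\frac{e^{tx_1^3/12}}{2\sqrt{\pi t}\,x_1^{3/2}}\,,\qquad
\cF(x_1)=\frac{e^{x_1^3/24}}{x_1^2}\,.
$$
For $n=2$, integrating \eqref{rec} from $t=0$ to $t=1$ gives
$$
\cG(x_1,x_2;1)=\frac{\sqrt{x_1x_2}\,e^{|x|^3/12}}{4\pi|x|}
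\int_0^1e^{-tx_1x_2|x|/4}\,\frac{dt}{\sqrt t}=
\frac{e^{|x|^3/12}}{2\sqrt\pi\,|x|^{3/2}}\,
\erf\frac{\sqrt{x_1x_2|x|}}2\,.
$$
Both agree with the direct evaluations in \cite{O}.

\subsubsection{}

Section \ref{sG} applies equally to $K=\sum\e_iU_{x_i}$, so the single
term $(-1)^{n+1}\cEt$ of \eqref{defG} already satisfies \eqref{rec}. The
remaining terms, called diagonal in \cite{O}, change the initial value
to the correct one, namely \eqref{init}.

\section{KdV hierarchy}

The KdV equations are deduced in \cite{O} from Theorem \ref{t1} by means
of the higher Fay identities. In the present approach, the first of them
is already contained in Proposition \ref{pPhi}. Written in terms of
$\cF_g$, that proposition is the recursion of \cite[Proposition 2.1]{LX}:
$$
(2g-1+n)\,|x|\,\cF_g(x)=\frac{|x|^4}{12}\,\cF_{g-1}(x)+
\frac12\sum_{\substack{I,J\\g_1+g_2=g}}
|x_I|^2\,|x_J|^2\,\cF_{g_1}(x_I)\,\cF_{g_2}(x_J)\,.
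$$
By the string and dilaton equations \cite{W}, each factor $|x|$ inserts
a $\tau_0$ and the factor $2g-1+n$ inserts a $\tau_1$. Hence
$\bF=\E{\exp\sum t_d\tau_d}$ satisfies
$$
\frac{\pa^2\bF}{\pa t_0\,\pa t_1}=
\frac1{12}\,\frac{\pa^4\bF}{\pa t_0^4}+
\frac12\left(\frac{\pa^2\bF}{\pa t_0^2}\right)^2\,.
$$
Together with the string and dilaton equations, this equation is known
to imply the whole hierarchy, see \cite{KL,LX}.

\end{document}
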